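\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\chiorb}{\chi_{\mathrm{orb}}}
\newcommand{\ov}[1]{\overline{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
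\title[The commensurator of a mirror lattice]{The commensurators of the nonarithmetic lattices attached to $G_{29}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Yu obtained a nonarithmetic lattice $\Lambda_{29}\subset\PU(2,1)$ from a
mirror of the Couwenberg--Heckman--Looijenga lattice
$\mathcal C(G_{29},3)$, and separated it from the twenty-two classes
known before. We determine its whole commensurability class:
$\Lambda_{29}$ is its own commensurator, so the lattices commensurable
with it are exactly the conjugates of its finite-index subgroups. The
same holds for $\mathcal C(G_{29},3)$ in $\PU(3,1)$.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Margulis \cite[Theorem~IX.1.13]{Margulis91}, a
nonarithmetic lattice $\Gamma\subset\PU(n,1)$ has finite index in its
commensurator $\Comm(\Gamma)$. Up to conjugacy, the commensurability
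class of $\Gamma$ therefore consists of the finite-index subgroups of
one maximal lattice. To describe the class is to find that lattice.

For $n\ge2$ few nonarithmetic classes are known. The first examples are
due to Mostow \cite{Mostow80} and Deligne--Mostow \cite{DM86,Mostow86}.
Deraux, Parker and Paupert \cite{DPP16,DPP} brought the number of
classes in $\PU(2,1)$ to twenty-two. Deraux \cite{DerauxLattice} showed
that the lattice $\Gamma_{29}=\mathcal C(G_{29},3)$ of Couwenberg,
Heckman and Looijenga \cite{CHL} is nonarithmetic and represents a
second class in $\PU(3,1)$.

These classes have been told apart in two ways. One uses invariants: the
adjoint trace field \cite{Vinberg71}, invariants of the Galois conjugate
representations \cite{KM16,McM17}, and the elliptic curves at the cusps
\cite{YuZheng}. The other, from \cite[\S7]{DPP}, bounds the index of a
lattice in its commensurator by cusp volumes and then compares Euler
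characteristics.

Let $M\cong\B^2$ be the mirror of one of the generating reflections of
$\Gamma_{29}$, and put
\[
 \Lambda_{29}=\Stab_{\Gamma_{29}}(M)/\Fix_{\Gamma_{29}}(M)\subset\PU(2,1).
\]
Yu \cite[Theorem~1.1]{Yu} proved that this is a nonuniform nonarithmetic
lattice with adjoint trace field $\Q(\sqrt3)$ and orbifold Euler
characteristic $\chiorb(\Lambda_{29})=43/72$. Using both methods above,
he showed that it lies in none of the twenty-two classes. His argument
does not determine $\Comm(\Lambda_{29})$. We do so, and thereby replace
the comparison with a finite list by a criterion for all lattices.

\begin{thm}\label{thm:main}
The commensurator of $\Lambda_{29}$ in $\PU(2,1)$ is $\Lambda_{29}$.
Thus a lattice $\Delta\subset\PU(2,1)$ is commensurable with
$\Lambda_{29}$ if and only if it is conjugate to a subgroup of some
finite index $d$ in $\Lambda_{29}$. In that case
\[
 \chiorb(\Delta)=\frac{43}{72}\,d,
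\]
and $\Delta\backslash\B^2$ has at least two cusps. The commensurator of
$\Lambda_{29}$ in the full isometry group of $\B^2$ is
$\Lambda_{29}\rtimes\Z/2\Z$.
\end{thm}

The ambient lattice is maximal as well.

\begin{thm}\label{thm:ambient}
The commensurator of $\Gamma_{29}$ in $\PU(3,1)$ is $\Gamma_{29}$. The
orbifold Euler characteristic of any lattice commensurable with
$\Gamma_{29}$ is a positive integer multiple of $-323/12960$.
\end{thm}

Both quotients are covered, through a finite map, by an open subset of a
blown-up projective space, and the exceptional divisor is the image of a
mirror. We observe that the polar vector of this mirror becomes negative
under Galois conjugation. This forces its translates under the
commensurator to be pairwise disjoint. A translate that gave a second
divisor in the quotient would then be a projective hypersurface avoiding
the centres of the blowup. Such a hypersurface moves, whereas a compact
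embedded geodesic hypersurface cannot. The commensurator thus preserves
the exceptional divisor, and it remains to compute the stabilizer of one
mirror.

The models of the two quotients are taken from
\cite{CHL,DerauxVolumes,Yu}. Reading geometric information from the
signature of a Galois conjugate goes back to the arithmeticity criterion
of Vinberg and Mostow \cite[\S4]{Mostow80}, and Galois conjugates were
used for commensurability questions in \cite{KM16,McM17}.
Theorem~\ref{thm:ambient} also uses Stover's lower bound for arithmetic
covolumes \cite{Stover}. We do not construct a further commensurability
class, and we do not decide whether $\Lambda_{29}$ is commensurable with
a group generated by three complex reflections; see
Remark~\ref{rmk:triangle}.

Section~\ref{sec:quotient} recalls the two quotients and describes the
exceptional curve. Section~\ref{sec:galois} shows that the commensurator
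preserves the exceptional divisor. Section~\ref{sec:commensurators}
computes the commensurators, and Section~\ref{sec:comparison} finishes
the proof of Theorem~\ref{thm:main} and returns to the known lattices.

Balls consist of negative lines. Commensurability is understood up to
conjugacy. By a reflection we mean a nontrivial complex reflection of
finite order whose mirror is a hypersurface of the ball.

\section{The mirror quotient}
\label{sec:quotient}

\subsection{The ambient lattice}\label{sec:ambient-model}

Let $\omega=e^{2\pi i/3}$ and $K=\Q(i,\omega)$. Let $\sigma$ be the
automorphism of $K$ that fixes $\omega$ and sends $i$ to $-i$. It
commutes with complex conjugation and sends $\sqrt3$ to $-\sqrt3$. Put
\[
 H=\begin{pmatrix}
 1&a&0&0\\
 \ov a&1&a&b\\
 0&\ov a&1&a\\
 0&\ov b&\ov a&1
 \end{pmatrix},\qquad
 a=-\frac{2+\omega}{3},\qquad b=\frac{(1+i)(1+2\omega)}3 .
\]
By \cite[\S5.2]{DerauxLattice}, $\Gamma_{29}$ is generated by the
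reflections $R_j=I+(\omega-1)e_je_j^*H$ for $1\le j\le4$. They belong to
$\GL_4(\mathcal O_K)$ and are conjugate to one another. We take $M$ to
be the mirror of $R_2$.

We use the following description, from
\cite[Proposition~2(2) and \S5.3]{DerauxVolumes} and \cite[\S4]{Yu}. The
group $PG_{29}$ has order $1920$. Let $Y$ be the blowup of $\PP^3$ at
the orbit of twenty points with reflection stabilizer $G(4,4,3)$, and
let $E_1,\dots,E_{20}$ be the exceptional divisors. Then
\[
 \Gamma_{29}\backslash\B^3=Y^0/PG_{29},
\]
where $Y^0$ is obtained from $Y$ by deleting forty points lying on no
$E_j$. The orbifold canonical class pulls back to
\begin{equation}\label{eq:canonical}
 \mathcal A=\frac{28}3\,h-\frac43\sum_{j=1}^{20}E_j ,
\end{equation}
with $h$ the hyperplane class. The matrix $r=\omega(R_4R_3R_2)^8$ is a
reflection of order three that fixes $V'=\langle e_2,e_3,e_4\rangle$
pointwise. Its mirror
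\[
 N=\PP(V')\cap\B^3
\]
has the same image in $\Gamma_{29}\backslash\B^3$ as the divisors $E_j$.

\subsection{The mirror surface}\label{sec:mirror-model}

Next we recall the orbifold $X=\Lambda_{29}\backslash M$ from
\cite[\S\S2.1, 4, 5]{Yu}. Let $W$ be the group of order $24$ acting on
$\PP^2$ by permutations and sign changes of the coordinates $u,v,w$. Let
$S$ be the blowup of $\PP^2$ at the six points in the orbit of
$[1:i:0]$. Let $S^0\subset S$ be the complement of the orbits of
$[1:0:0]$ and $[1:1:0]$. Then
\[
 X=S^0/W .
\]
In particular $X$ has exactly two cusps. The curves over which $M\to X$
ramifies are the images of the following ones.
\begin{center}
\begin{tabular}{clc}
\toprule
Type & Curves on $S$ & Ramification order\\
\midrule
$A$ & $iu\pm v\pm w=0,\quad u\pm iv\pm w=0,\quad u\pm v\pm iw=0$ & $2$\\
$B$ & $u\pm v=0,\quad u\pm w=0,\quad v\pm w=0$ & $3$\\
$C$ & $u=0,\quad v=0,\quad w=0$ & $6$\\
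$E$ & the six exceptional curves & $3$\\
\bottomrule
\end{tabular}
\end{center}
Each exceptional curve meets four lines of type $A$ and one of type $C$.
At a point of an exceptional curve, choose coordinates $(s,t)$ in which
that curve is $s=0$ and the line through the point, if there is one, is
$t=0$. Local coordinates on $M$ are then
\begin{equation}\label{eq:charts}
 (s^{1/3},t),\qquad (s^{1/3},t^{1/2}),\qquad (s^{1/3},t^{1/3}),
\end{equation}
according as the point lies on no line, on a line of type $A$, or on a
line of type $C$. The corresponding point stabilizer in $\Lambda_{29}$
consists of all lifts of the point stabilizer in $W$.

Since $e_2\in V'$, the reflection $r$ commutes with $R_2$. It therefore
restricts to a reflection of order three in $\Lambda_{29}$, with mirror
\[
 L=N\cap M .
\]
The image of $L$ in $X$ is the curve of type $E$.

\begin{lem}\label{lem:local}
\leavevmode
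\begin{enumerate}
\item The group $\Fix_{\Lambda_{29}}(L)$ has order three, and
$\Stab_{\Lambda_{29}}(L)$ acts on $L$ as the triangle group of signature
$(2,4,12)$.
\item There is a complex geodesic $L'\subset M$ that meets $L$
orthogonally at a point $x$ and has a cusp of $\Lambda_{29}$ on its
boundary, with the following property. The stabilizer of $x$ in
$\Lambda_{29}$ contains elements acting on $T_xL'\oplus T_xL$ as
$\diag(1,\omega)$ and $\diag(-1,-i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $[1:i:0]$ in $W$ is generated by
$g\colon(u,v,w)\mapsto(v,-u,w)$, of order four. In the affine chart
$(1,i,0)+s(1,-i,0)+w(0,0,1)$, it acts by $(s,w)\mapsto(-s,-iw)$. Put
$t=w/s$. Then $(s,t)$ are coordinates on $S$ at the point where the
exceptional curve meets the line $w=0$, and
\[
 g(s,t)=(-s,it).
\]
So $\langle g\rangle$ acts faithfully on the exceptional curve. It fixes
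$t=0$ and $t=\infty$, and permutes the four points of type $A$ freely.

By \eqref{eq:charts}, the point stabilizers along $L$ have order $6$
over the points of type $A$, order $36$ over $t=0$, order $12$ over
$t=\infty$, and order $3$ elsewhere. In each chart the preimage of the
exceptional curve is smooth, so these groups preserve $L$. Dividing
their orders by three gives cone points of orders $2$, $12$ and $4$ on
the sphere $\PP^1/\langle g\rangle$. This proves (1).

Let $x\in L$ lie over $t=0$, and use the coordinates
$(z,y)=(s^{1/3},t^{1/3})$. The stabilizer of $x$ contains
$\diag(\omega,1)$, $\diag(1,\omega)$, and the lift $\diag(-1,-i)$ of
$g$. The first has mirror $L=\{z=0\}$. Let $L'=\{y=0\}$ be the mirror of
the second. The two axes are distinct eigenlines of a unitary map, so
they are orthogonal.

The image of $L'$ in $X$ is the curve of type $C$. It is not compact,
because the line $w=0$ contains the deleted point $[1:0:0]$. The
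stabilizer of a mirror in a lattice acts on that mirror as a lattice
\cite[Lemma~2.1]{Yu}. Hence $\Stab_{\Lambda_{29}}(L')$ contains a
parabolic element, whose fixed point is a cusp on $\partial L'$.
\end{proof}

\section{The Galois conjugate of a mirror}
\label{sec:galois}

\subsection{The exceptional polar vector}\label{sec:polar}

Let $H'$ be the lower right $3\times3$ block of $H$, that is, the form
on $V'$. We have $|a|^2=1/3$, $|b|^2=2/3$ and
$2\operatorname{Re}(a^2\ov b)=(3-\sqrt3)/9$. The leading principal
minors of $H'$ are therefore
\[
 1,\qquad\frac23,\qquad-\frac{\sqrt3}9,
\]
and $\det H=\det H'-2/9=-(2+\sqrt3)/9$. Let $e\in e_1+V'$ be the vector
orthogonal to $V'$. It has coordinates in $K$ and is polar to $N$.
Moreover
\begin{equation}\label{eq:polar}
 H(e,e)=\frac{\det H}{\det H'}=1+\frac2{\sqrt3}>0,\qquad
 H^\sigma(e^\sigma,e^\sigma)=1-\frac2{\sqrt3}<0 .
\end{equation}
The form $(H')^\sigma$ is positive definite, so $H^\sigma$ has signature
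$(3,1)$.

Since $H(e_2,e_2)=1$, the form on $e_2^\perp$ and its $\sigma$-conjugate
both have signature $(2,1)$. The vector $e$ lies in $e_2^\perp$, where
it is polar to $L$. Consequently both $(\Gamma_{29},N)$ and
$(\Lambda_{29},L)$ are instances of the following situation.

\medskip\noindent
\textbf{Setting.} The integer $n$ is at least two, and $\Phi$ is a
Hermitian form on $K^{n+1}$ such that $\Phi$ and $\Phi^\sigma$ have
signature $(n,1)$. The group $\Gamma\subset\PU(\Phi)$ is a nonarithmetic
lattice whose elements are represented by matrices over $K$. It contains
a reflection $\rho$, with mirror $D$, whose polar vector $p\in K^{n+1}$
satisfies $\Phi^\sigma(p^\sigma,p^\sigma)<0$.

\medskip
We keep this setting for the rest of the section and write
$\widehat\Gamma=\Comm(\Gamma)$. By Margulis' theorem, $\widehat\Gamma$
is a lattice containing $\Gamma$ with finite index.

\subsection{Translates under the commensurator}

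The first lemma is standard.

\begin{lem}\label{lem:rational}
Every element of $\widehat\Gamma$ is represented by a matrix over $K$.
Applying $\sigma$ to such matrices defines a homomorphism
$\widehat\Gamma\to\PU(\Phi^\sigma)$.
\end{lem}

\begin{proof}
Let $g\in\GL_{n+1}(\C)$ represent an element of $\widehat\Gamma$, and
put $\Gamma'=\Gamma\cap g^{-1}\Gamma g$. If $U\in\GL_{n+1}(K)$
represents an element of $\Gamma'$, then $gUg^{-1}=cU'$ with
$U'\in\GL_{n+1}(K)$ and $c\in\C^\times$. When $\tr U\ne0$, taking traces
gives $c\in K$.

By Borel's density theorem, $\Gamma'$ is Zariski dense in
$\PGL_{n+1}(\C)$, and so is its subset of elements with nonzero trace.
Hence the matrices $U$ with $\tr U\neq0$ include a basis of the matrix
algebra. Conjugation by $g$ thus preserves $M_{n+1}(K)$. By the
Skolem--Noether theorem, we may rescale $g$ into $\GL_{n+1}(K)$.

Now $g^*\Phi g=\lambda\Phi$ with $\lambda\in\Q(\sqrt3)$. So $g^\sigma$
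is a similitude of $\Phi^\sigma$ with real multiplier $\lambda^\sigma$.
This multiplier is positive, since the signatures $(n,1)$ and $(1,n)$
differ.
\end{proof}

\begin{lem}\label{lem:disjoint}
For every $g\in\widehat\Gamma$, either $gD=D$ or $gD\cap D=\varnothing$.
\end{lem}

\begin{proof}
Suppose that $D$ and $gD$ share a point of the ball. The reflections
$\rho$ and $\rho'=g\rho g^{-1}$ fix this point and lie in the discrete
group $\widehat\Gamma$, so they generate a finite group. By
Lemma~\ref{lem:rational}, $\rho^\sigma$ and $(\rho')^\sigma$ generate a
finite subgroup of $\PU(\Phi^\sigma)$. This subgroup fixes a point of
the ball of $\Phi^\sigma$.

The eigenspaces of $\rho^\sigma$ are the negative line $\C p^\sigma$ and
its orthogonal complement, which is positive definite. Thus $[p^\sigma]$
is the only point of that ball fixed by $\rho^\sigma$. Likewise
$[g^\sigma p^\sigma]$ is the only point fixed by $(\rho')^\sigma$. These
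two points must agree. Hence $[gp]=[p]$, and $gD=D$.
\end{proof}

\begin{prop}\label{prop:orbit}
Let $Z$ be the blowup of $\PP^n$ at finitely many points, and let
$Z^0\subset Z$ be the complement of a finite set disjoint from the
exceptional divisors. Suppose that $\Gamma\backslash\B^n$ is the
quotient of $Z^0$ by a finite group, with quotient map $\pi$. Suppose
also that the preimage under $\pi$ of the image of $D$ is the union of
the exceptional divisors. Then every $\widehat\Gamma$-translate of $D$
is a $\Gamma$-translate, and
\[
 [\widehat\Gamma:\Gamma]=[\Stab_{\widehat\Gamma}(D):\Stab_\Gamma(D)].
\]
\end{prop}

\begin{proof}
The translates of $D$ are mirrors of reflections in a discrete group, so
they form a locally finite family. They are disjoint by
Lemma~\ref{lem:disjoint}. For each translate $D'$, the map
$\Stab_\Gamma(D')\backslash D'\to\Gamma\backslash\B^n$ is therefore a
closed embedding. The image of $D$ is compact by hypothesis. As
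$[\widehat\Gamma:\Gamma]$ is finite, $\Stab_\Gamma(D')$ acts cocompactly
on $D'$ for every translate $D'$.

Assume that some translate $D'$ is not in $\Gamma D$. Its image
$\ov{D'}$ in $\Gamma\backslash\B^n$ is a compact hypersurface disjoint
from the image of $D$. So $\pi^{-1}(\ov{D'})$ is a compact hypersurface
in $\PP^n$ that misses the blown-up points and the deleted points. By
Chow's theorem it is the zero set of a homogeneous polynomial $P$.

Choose ball coordinates in which $D'=\{z_1=0\}$, and put
\[
 \psi(z)=\frac{|z_1|^2}{1-\|z\|^2}.
\]
This is an increasing function of the distance to $D'$, and $\log\psi$
is strictly plurisubharmonic off $D'$. By cocompactness and local
finiteness, there is $\epsilon>0$ such that the tube
$\mathcal T=\{\psi<\epsilon\}$ is disjoint from $\gamma\mathcal T$ for
all $\gamma\in\Gamma\setminus\Stab_\Gamma(D')$. Then
$\mathcal U=\Stab_\Gamma(D')\backslash\mathcal T$ is an open
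neighbourhood of $\ov{D'}$ in $\Gamma\backslash\B^n$, and $\psi$
descends to it.

Let $Q$ be a homogeneous polynomial of the same degree as $P$ and
coprime to it. For small $\tau\ne0$, the hypersurface $P+\tau Q=0$
misses the blown-up and deleted points and lies in
$\pi^{-1}(\mathcal U)$. It has no component in common with $P=0$. Its
image is a compact analytic subset of $\mathcal U$, of pure dimension
$n-1\ge1$, not contained in $\ov{D'}$. On this subset $\psi$ attains a
positive maximum. Lifting to $\mathcal T$, we obtain a local maximum of
a strictly plurisubharmonic function on an analytic set of positive
dimension. This is impossible.

Hence $\widehat\Gamma D=\Gamma D$. Equivalently,
$\widehat\Gamma=\Gamma\cdot\Stab_{\widehat\Gamma}(D)$, which gives the
formula for the index.
\end{proof}

\section{The commensurators}
\label{sec:commensurators}

By Sections~\ref{sec:ambient-model}, \ref{sec:mirror-model}
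and~\ref{sec:polar}, Proposition~\ref{prop:orbit} applies to
$(\Lambda_{29},L)$ with $Z=S$, and to $(\Gamma_{29},N)$ with $Z=Y$. In
each case the index of the stabilizer is a product of two factors. One
is the index of the induced lattice on the mirror. The other is the
index of the pointwise stabilizer. We show that all four factors equal
one.

\subsection{The mirror lattice}

The next lemma is a special case of Singerman's list \cite{Singerman}.
We include the short proof.

\begin{lem}\label{lem:triangle}
The triangle group of signature $(2,4,12)$ is not properly contained in
any discrete subgroup of $\PU(1,1)$.
\end{lem}

\begin{proof}
Its Euler characteristic is $-1/6$. A proper discrete overgroup is
cocompact, has Euler characteristic of absolute value at most $1/12$,
and has a cone point of order divisible by $12$. The bound forces a
triangle signature $(k,l,m)$ with
\[
 \frac{11}{12}\le\frac1k+\frac1l+\frac1m<1,\qquad 12\mid m .
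\]
The only solution is $(2,3,12)$, and the index is then two. But a
subgroup of index two is normal and contains the generator of order
three. If it has an element of order twelve, it also contains the
generator of order twelve, and so it is the whole group.
\end{proof}

\begin{prop}\label{prop:mirror}
We have $\Comm(\Lambda_{29})=\Lambda_{29}$.
\end{prop}

\begin{proof}
Put $\widehat\Lambda=\Comm(\Lambda_{29})$. The restriction map
$\Stab_{\PU(2,1)}(L)\to\PU(1,1)$ has compact kernel, so
$\Stab_{\widehat\Lambda}(L)$ acts discretely on $L$. By
Lemmas~\ref{lem:local}(1) and~\ref{lem:triangle}, it induces the same
group on $L$ as $\Stab_{\Lambda_{29}}(L)$. Proposition~\ref{prop:orbit}
now gives
\[
 [\widehat\Lambda:\Lambda_{29}]=\tfrac13\,|\Fix_{\widehat\Lambda}(L)|.
\]

The group $\Fix_{\widehat\Lambda}(L)$ is finite cyclic. By
Lemma~\ref{lem:rational}, its elements are represented by matrices over
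$K$. Their eigenspaces are defined over $K$, so their multipliers are
roots of unity in $K$. These have order dividing twelve. Thus
$|\Fix_{\widehat\Lambda}(L)|$ is $3$, $6$ or $12$.

Suppose that it is $6$ or $12$. Then $\widehat\Lambda$ contains the
reflection of order two in $L$. At the point $x$ of
Lemma~\ref{lem:local}(2), this reflection acts as $\diag(-1,1)$. Hence
the stabilizer of $x$ in $\widehat\Lambda$ contains
\[
 \diag(-1,1)\,\diag(-1,-i)\,\diag(1,\omega)=\diag(1,-i\omega).
\]
This element is a reflection of order twelve with mirror $L'$, so it
fixes a cusp on $\partial L'$.

The unipotent elements of $\widehat\Lambda$ at that cusp form a lattice
in the Heisenberg group. Their image modulo the centre is a lattice in
$\C$. The reflection normalizes them, and acts on $\C$ as multiplication
by a primitive twelfth root of unity. No lattice in $\C$ admits such a
rotation. Therefore $|\Fix_{\widehat\Lambda}(L)|=3$, and
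$\widehat\Lambda=\Lambda_{29}$.
\end{proof}

\subsection{The ambient lattice}

Stover \cite[Theorem~1.2]{Stover} proved that
\begin{equation}\label{eq:stover}
 \chiorb(\Delta)\ge\frac1{288}
 \quad\text{for every arithmetic lattice }\Delta\subset\PU(2,1).
\end{equation}
The exceptional divisor of $\Gamma_{29}\backslash\B^3$ attains this
bound. Its group is known to be Mostow's $\Gamma(3,1/3)$; see
\cite[\S1]{Yu}. We check directly the two properties we need.

\begin{lem}\label{lem:exceptional}
The group $\Gamma_N=\Stab_{\Gamma_{29}}(N)/\Fix_{\Gamma_{29}}(N)$ is a
cocompact arithmetic lattice with $\chiorb(\Gamma_N)=1/288$.
\end{lem}

\begin{proof}
Cocompactness was shown in the proof of Proposition~\ref{prop:orbit}.
The elements of $\Gamma_N$ are represented by $H'$-unitary automorphisms
of $\mathcal O_Ke_2+\mathcal O_Ke_3+\mathcal O_Ke_4$. Since
$(H')^\sigma$ is definite, the group of all such automorphisms is an
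arithmetic lattice. It contains the lattice $\Gamma_N$, necessarily with
finite index.

The coarse space of $\Gamma_N\backslash N$ is
$E_1/\Stab_{PG_{29}}(E_1)$, since both are the normalization of the same
divisor. This stabilizer has order $1920/20=96$, so it is $G(4,4,3)$.
That group has trivial centre and hence acts faithfully on
$E_1\cong\PP^2$.

The canonical class of a geodesic $\B^2\subset\B^3$ is $3/4$ of the
restricted ambient canonical class. By \eqref{eq:canonical}, the
orbifold canonical class of $\Gamma_N\backslash N$ thus pulls back to
$\frac34\mathcal A|_{E_1}$, which is the class of a line. Its square on
the quotient is $1/96$. The identity $c_1^2=3c_2$ gives
$\chiorb(\Gamma_N)=1/288$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Put $\widehat\Gamma=\Comm(\Gamma_{29})$. The group induced on $N$ by
$\Stab_{\widehat\Gamma}(N)$ is a lattice containing $\Gamma_N$, so it is
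arithmetic. By \eqref{eq:stover} and Lemma~\ref{lem:exceptional}, it
equals $\Gamma_N$.

Now let $\gamma\in\Fix_{\widehat\Gamma}(N)$ be nontrivial. It is a
reflection with polar vector $e\in e_2^\perp$. So it preserves $M$, and
$\gamma|_M$ is a reflection in $L$ of the same order as $\gamma$. The
group induced on $M$ by $\Stab_{\widehat\Gamma}(M)$ contains
$\Lambda_{29}$ with finite index, and therefore equals $\Lambda_{29}$ by
Proposition~\ref{prop:mirror}. By Lemma~\ref{lem:local}(1), $\gamma$ has
order three. Thus
$\Fix_{\widehat\Gamma}(N)=\langle r\rangle\subset\Gamma_{29}$.

The two stabilizers of $N$ coincide, and Proposition~\ref{prop:orbit}
gives $\widehat\Gamma=\Gamma_{29}$. Any lattice commensurable with
$\Gamma_{29}$ is therefore conjugate to a finite-index subgroup of it.
Finally, the volume formula of \cite{DerauxVolumes} and
\eqref{eq:canonical} give
\[
 \chiorb(\Gamma_{29})=-\frac{\mathcal A^3}{16\cdot1920}
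 =-\frac{28^3-20\cdot4^3}{27\cdot16\cdot1920}=-\frac{323}{12960},
\]
and $\chiorb$ is multiplicative in finite index.
\end{proof}

\subsection{Antiholomorphic isometries}

\begin{lem}\label{lem:real}
Some antiholomorphic involution of $M$ normalizes $\Lambda_{29}$.
\end{lem}

\begin{proof}
Complex conjugation of $u,v,w$ commutes with $W$. It preserves the set
of blown-up points, the set of deleted points, and each of the families
$A,B,C$. It therefore induces an antiholomorphic involution $\kappa$ of
$X$ that preserves the branch curves and their ramification orders.

Remove from $X$ a finite $\kappa$-invariant set, chosen so that every
remaining point has trivial stabilizer or is a general point of a branch
curve. The preimage $M'\subset M$ of what remains is the complement of a
discrete set, so it is simply connected. It is thus the universal cover
of the orbifold defined by the branch curves and their orders. Hence
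$\kappa$ lifts to an antiholomorphic automorphism of $M'$ normalizing
$\Lambda_{29}$. The lift and its inverse extend to $M$ by Hartogs'
theorem and the maximum principle.

A general real point of $S$ gives a fixed point of $\kappa$ with trivial
stabilizer. Choose the lift to fix a point above it. The square of this
lift is an element of $\Lambda_{29}$ fixing that point, so it is the
identity.
\end{proof}

\section{Comparison with known nonarithmetic lattices}
\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:mirror}. If $\Delta$ is
commensurable with $\Lambda_{29}$, then a conjugate of $\Delta$ has the
same commensurator as $\Lambda_{29}$. That conjugate is therefore a
subgroup of $\Lambda_{29}$, of some finite index $d$. The converse is
clear. The quotient $\Delta\backslash\B^2$ is then an orbifold cover of
$X$ of degree $d$. It has Euler characteristic $43d/72$, and at least
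one cusp above each of the two cusps of $X$.

The group $\PU(2,1)$ has index two in the isometry group of $\B^2$. By
Proposition~\ref{prop:mirror} and Lemma~\ref{lem:real}, the full
commensurator is generated by $\Lambda_{29}$ and an antiholomorphic
involution.
\end{proof}

The incommensurability statement of \cite[Theorem~1.1]{Yu} now follows
quickly. Among the twenty-two classes of \cite[Appendix~A.11]{DPP}, only
two are nonuniform with adjoint trace field $\Q(\sqrt3)$. They contain
lattices with Euler characteristics $11/144$ and $17/96$; see
\cite[\S\S5--6]{Yu}. Both numbers are smaller than $43/72$. Neither the
isogeny classes of the boundary curves nor a cusp volume estimate is
needed.

\begin{cor}
\leavevmode
\begin{enumerate}
\item The orbifold $X$ is the unique orbifold of least volume among the
quotients of $\B^2$ by lattices in $\PU(2,1)$ commensurable with
$\Lambda_{29}$. Every manifold among these quotients has Euler
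characteristic divisible by $43$.
\item The outer automorphism group of $\Lambda_{29}$ has order two. Its
abstract commensurator and its quasi-isometry group are both isomorphic
to $\Lambda_{29}\rtimes\Z/2\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from $\chiorb(\Delta)=43d/72$, which is an integer only
when $72\mid d$. By Mostow--Prasad rigidity \cite{Prasad}, every
isomorphism between finite-index subgroups of $\Lambda_{29}$ is induced
by a unique isometry of $\B^2$. By Schwartz \cite{Schwartz}, the
quasi-isometry group of a nonuniform lattice in $\PU(2,1)$ is its
commensurator in the full isometry group. Part (2) is therefore the last
assertion of Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}\label{rmk:triangle}
Each of the twenty-two classes in \cite{DPP} contains a lattice
generated by three complex reflections. By Theorem~\ref{thm:main}, the
class of $\Lambda_{29}$ contains such a lattice exactly when some three
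complex reflections of $\Lambda_{29}$ itself generate a subgroup of
finite index. We have not been able to decide whether this happens.
\end{rmk}

\end{document}
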